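\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Analysis of I-cut-you-freeze]{A Short Analysis of the\\
I-cut-you-freeze Districting Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Pegden, Procaccia and Yu on their I-cut-you-freeze
protocol gives the exact support that a party needs in order to win $k$ of $n$
districts. We give a one-page proof: a single induction shows that this
support suffices, and the converse follows by applying the same statement to
the opponent. We also shorten the proof of their second guarantee, that either
party can keep a given population from being packed into one district.
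\end{abstract}

\maketitle

\section{Introduction}

When legislators are elected by district, the number of seats that a party
wins depends on the map as well as on the votes. A party that controls the map
can spread its opponents thinly or pack them together, and so win far more
than its share. One response to such \emph{gerrymandering} is to hand the map
to a neutral body. Another, in the tradition of cake cutting \cite{BT}, is to
make the parties draw it in competition with each other.

Pegden, Procaccia and Yu \cite{PPY} introduced a protocol of the second kind,
\emph{I-cut-you-freeze}. Their main theorem determines its outcome exactly in
a model without geometry. The proof identifies the best move in each position
through six lemmas. These include a reduction to maps with two kinds of
district, a separate induction for nearly balanced positions, and an exchange
argument spanning three rounds. The resulting recurrence is then solved. Later
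work quotes the theorem \cite{MV,LA}, but we know of no other proof.

Our goal is a proof that never has to compare one move with another. We fix
the number of seats that a player wants, write the support he needs as a
product, and check that he can stay above this threshold from one round to the
next. If he starts below it, his opponent wins every round until a moment at
which the same statement applies to the opponent.

\section{Setting and results}

We use the two models of \cite{PPY}. In the \emph{nongeometric model}, the
state is the interval $[0,n]$, population is Lebesgue measure, and any set of
population $1$ may serve as a district. In the \emph{geometric model}, the
state is a topological disc $X$ in the plane with a population density
$\phi\colon X\to[0,1]$ of integral $n$, and districts must also be connected.

Each voter supports Player 1 or Player 2. A district goes to the player with
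more supporters in it, and all ties go to one player, fixed in advance. The
number of districts that a player wins is his \emph{slate}. We write
$x\succeq_P y$ for $x\ge y$ if ties go to player $P$, and for $x>y$ otherwise.
Thus $P$ wins a district when his support $x$ there satisfies
$x\succeq_P\frac12$. If $Q$ is his opponent, exactly one of $x\succeq_P y$ and
$y\succeq_Q x$ holds.

\subsection{Other protocols}
Landau, Reid and Yershov \cite{LRY} use an independent agent to split the
state, and let each party district one side. Proposals that need no such agent
include the Utility Ghost game of Mixon and Villar \cite{MV}, the bisection
protocol of Ludden, Swamy, King and Jacobson \cite{LSKJ}, and the
Define--Combine procedure of Palmer, Schneer and DeLuca \cite{PSD}. Liang and
Amenta \cite{LA} analyze the first of these by fixing a number of seats and
giving one strategy to reach it and another to deny it. We take the same point
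of view, although their game is different and their two bounds do not meet.

\subsection{I-cut-you-freeze}
The rounds are numbered $n,n-1,\dots,1$. In round $j$, one player \emph{cuts}
the unfrozen part of the state into $j$ districts, and the other
\emph{freezes} one of them, making it part of the final map. The players swap
roles after every round, and Player 1 cuts in round $n$.

In the nongeometric model, let $\sigma(n,s)$ be the slate of Player 1 under
optimal play when his supporters have measure $s$. The limit in our first
statement is Theorem 2.3 of \cite{PPY}; our proof also bounds the error by one
seat.

\begin{theorem}\label{t.limit}
Let $F(\alpha)=2\alpha^2$ for $0\le\alpha\le\frac12$ and
$F(\alpha)=1-2(1-\alpha)^2$ for $\frac12<\alpha\le1$. Then
$|\sigma(n,\alpha n)-nF(\alpha)|\le1$. In particular,
$\sigma(n,\alpha n)/n\to F(\alpha)$ as $n\to\infty$.
\end{theorem}

The main theorem is the exact form of this result. As usual,
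$m!!=m(m-2)(m-4)\cdots$ and $0!!=(-1)!!=1$.

\begin{theorem}[{\cite[Theorem 2.4]{PPY}}]\label{t.exact}
Let $1\le k\le n$, and let $\varepsilon\in\{0,1\}$ have the parity of $n$.
Under either tie-breaking rule, $\sigma(n,s)\ge k$ if and only if
\[
s\succeq_1
\begin{cases}
\dfrac{(n-1)!!\,(2k+\varepsilon-2)!!}{2\,(n-2)!!\,(2k+\varepsilon-3)!!}
 &\text{if }k\le n/2,\\[14pt]
n-\dfrac{n!!\,(2(n-k)-\varepsilon+1)!!}{2\,(n-1)!!\,(2(n-k)-\varepsilon)!!}
 &\text{if }k>n/2.
\end{cases}
\]
\end{theorem}

For $k=\lfloor n/2\rfloor+1$, this says that Player 1 wins a strict majority
of the seats exactly when $s\succeq_1 n/2$.

The other guarantee in \cite{PPY} concerns packing. Its proof, in
Section~\ref{s.target}, is independent of the proofs of the two theorems
above.

\begin{definition}
A protocol has the \emph{$B$-target property} if, given any \emph{target} set
of population $1$, each player can ensure that no district contains more than
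$1/B$ of the target's population.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.6]{PPY}}]\label{t.target}
In both models, I-cut-you-freeze has the $(\sqrt n/2)$-target property.
\end{theorem}

\begin{remark}
The moves used in Section~\ref{s.slates} all occur in \cite{PPY}; the new part
is the argument that they work. In Section~\ref{s.target}, the even cut, the
spanning-tree inequality and the preference for odd components come from
\cite{PPY}, and the potential function is new. We prove everything that we
take from that paper.
\end{remark}

\section{Slates under optimal play}\label{s.slates}

A player's \emph{support} is the measure of his unfrozen supporters, and his
\emph{share} is his support divided by the unfrozen population. A cut in round
$j$ amounts to writing the support of one player as a sum of $j$ numbers in
$[0,1]$. For integers $n\ge1$ and $0\le c\le n$, put
\[
p(n,c)=\prod_{\substack{c<j\le n\\ j\equiv c\ (\mathrm{mod}\ 2)}}
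\Bigl(1-\frac1j\Bigr).
\]
In the next two lemmas, either player may cut first and ties may go to either
player. We let $P$ be the player who cuts in the rounds $j\equiv c\pmod 2$, we
let $Q$ be his opponent, and we let $\alpha$ be the share of $P$ at the start
of round $n$.

\begin{lemma}\label{l.win}
If $\alpha\succeq_P\frac12p(n,c)$, then $P$ can win more than $c/2$ districts.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $c\le 1$ and $p(1,c)=1$, so $P$ wins
the only district. Let $n\ge2$.

\emph{Suppose that $P$ freezes in round $n$.} Then $c\le n-1$ and
$p(n,c)=p(n-1,c)$. He freezes a district in which his support is smallest. His
share does not fall, and the induction hypothesis applies.

\emph{Suppose that $P$ cuts in round $n$.} Let $s=n\alpha$ and
$c'=\max\{c,1\}$. Since $p(n,c)\ge\prod_{j=c'+1}^n(1-1/j)=c'/n$, we have
$s\succeq_P c'/2$. Let $m\le n$ be the largest integer with $s\succeq_P m/2$,
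so that $m\ge c'$. Player $P$ puts support $s/m$ in each of $m$ districts and
none in the others. This is legal, because either $m=n$ or
$s\le(m+1)/2\le m$.

If $Q$ freezes one of the other districts, then $c\le m<n$, and the share of
$P$ becomes
\[
\frac{\alpha}{1-1/n}\ \succeq_P\ \frac12\cdot\frac{p(n,c)}{1-1/n}
=\frac12\,p(n-1,c),
\]
so the induction hypothesis applies. If $Q$ freezes one of the $m$ districts,
then $P$ wins it, which is enough if $c\le1$. If $c\ge2$, then since $m\ge c$,
his share becomes
\[
\alpha\,\frac{1-1/m}{1-1/n}\ \succeq_P\
\frac12\,p(n,c)\,\frac{1-1/c}{1-1/n}=\frac12\,p(n-1,c-2),
\]
and by induction he wins more than $c/2-1$ further districts.
\end{proof}

\begin{lemma}\label{l.lose}
If $\alpha\succeq_P\frac12p(n,c)$ fails, then $Q$ can hold $P$ to at most
$c/2$ districts.
\end{lemma}

\begin{proof}
In the rounds $j>c$, player $Q$ spreads the support of $P$ evenly when he
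cuts, and takes a district where it is smallest when he freezes. Either way,
the support of $P$ in the frozen district is at most his current share. That
share is unchanged when $Q$ cuts, and is multiplied by at most
$(1-1/j)^{-1}$ when $P$ cuts in round $j$. So at the start of each round
$j\ge c$ it is at most $\alpha/p(n,c)$, and $\frac12\succeq_Q\alpha/p(n,c)$ by
assumption.

Hence $Q$ wins every district frozen in a round $j>c$, and we are done if
$c=0$. Otherwise $Q$ enters round $c$ with share
$\succeq_Q\frac12=\frac12p(c,c-1)$. By Lemma~\ref{l.win}, he can win more than
$(c-1)/2$, and hence at least $c/2$, of the last $c$ districts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact}]
By the two lemmas, $P$ wins more than $c/2$ districts under optimal play
exactly when his support is $\succeq_P T$, where
\[
T=\frac n2\,p(n,c)=\frac{c!!}{2\,(c-1)!!}\cdot
\begin{cases}
(n-1)!!/(n-2)!!&\text{if }c\equiv n\pmod2,\\
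n!!/(n-1)!!&\text{otherwise.}
\end{cases}
\]
For $k\le n/2$, take $c=2k+\varepsilon-2$. Then $P$ is Player 1, and more than
$c/2$ means at least $k$. For $k>n/2$, take $c=2(n-k)-\varepsilon+1$. Then $P$
is Player 2, and more than $c/2$ means at least $n-k+1$. So $\sigma(n,s)\ge k$
exactly when $n-s\succeq_2T$ fails, that is, when $s\succeq_1n-T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
The bounds $\frac{j-2}{j}\le(1-\frac1j)^2\le\frac{j-1}{j+1}$ telescope to give
\[
c\le n\,p(n,c)^2\le c+1,
\]
which also holds when the product is empty. Consider a player with share
$\alpha\le\frac12$ and slate $v$ under optimal play, and put
$x=2\alpha^2n\le n/2$. As the two slates add up to $n$, it suffices to show
that $|v-x|\le1$. For an integer $1\le k\le n/2$, apply the lemmas with the
value $c\in\{2k-2,2k-1\}$ that makes this player $P$. We obtain
\[
x>k\ \Longrightarrow\ v\ge k\ \Longrightarrow\ x\ge k-1 .
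\]
The first implication gives $v\ge x-1$. If $\alpha=\frac12$, the same bound
for the opponent gives $v\le x+1$. If $\alpha<\frac12$, the opponent wins at
least $n/2$ districts, by Lemma~\ref{l.win} with $c\in\{n-1,n\}$. Then
$v\le n/2$, and the second implication gives $v\le x+1$.
\end{proof}

\section{The $B$-target property}\label{s.target}

We call the player who protects the target the \emph{defender}, and the other
the \emph{attacker}. The population of a region $C$ is written $|C|$, and its
\emph{weight} $w(C)$ is the population of the part of the target inside it.

\subsection{Components and the defender's moves}
The geometric argument in \cite{PPY} passes from a districting to its
adjacency graph, which presupposes that borders are not wild. We make this
convention explicit. The state is a bounded open topological disc, and a cut
consists of disjoint connected open districts whose closures cover the
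unfrozen region. The boundaries of the state and of the frozen and proposed
districts together form a finite plane graph of area zero. The
\emph{unfrozen region} is the state minus the closures of the frozen
districts. Each of its connected \emph{components} has integer population, and
we call it odd or even accordingly.

Given a cut, let $G_C$ be the graph on the districts in a component $C$, two
being adjacent if they share a border arc inside $C$. Deleting finitely many
points does not disconnect a planar domain. Hence $G_C$ is connected, and
freezing a district $v$ replaces $C$ by new components corresponding to those
of $G_C-v$. In the nongeometric model, we regard the whole unfrozen region as
one component and take $G_C$ to be complete, so the same description applies.

The first lemma uses the rotating-sector argument of \cite[Lemma 4.2]{PPY}.

\begin{lemma}\label{l.cut}
Every component $C$ can be cut into $|C|$ districts of equal weight. In the
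geometric model, these can be taken to be topological discs.
\end{lemma}

\begin{proof}
In the nongeometric model, divide the target and its complement separately
into equal parts. In the plane, first slit $C$ along finitely many segments to
make it simply connected. By induction, it suffices to split a simply
connected $C$ with $|C|=m\ge2$ into two simply connected regions, one of
population $1$ and weight $w(C)/m$.

Take a Riemann map from the unit disc onto $C$. A conformal map onto a bounded
domain with locally connected boundary extends continuously to the closed disc
\cite[Theorem 2.1]{Pom}, so the images of radii are admissible borders. Turn a
radius once around the disc. Its image sweeps out population continuously; let
$h(t)$ be the weight swept out when the population swept out is $t\in[0,m]$.
Weight never exceeds population, so $h$ is well defined and continuous. The
values of $h(t+1)-h(t)$ at $t=0,\dots,m-1$ have mean $w(C)/m$, so this
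function equals $w(C)/m$ at some $t\in[0,m-1]$. Cut along radii corresponding
to $t$ and $t+1$.
\end{proof}

The second lemma is an inequality from the proof of \cite[Lemma 4.4]{PPY}. We
do not need the rest of that lemma, which controls the sizes of the
components.

\begin{lemma}\label{l.freeze}
Let $G$ be a connected graph whose vertices have weights with mean $\rho$.
There is a vertex $v$ such that $K\cup\{v\}$ has mean weight at most $\rho$
whenever $K$ is empty or a component of $G-v$.
\end{lemma}

\begin{proof}
Subtracting $\rho$ from all weights, assume that $\rho=0$. Root a spanning
tree, and let $T_v$ consist of $v$ and its descendants. Choose $v$ as deep as
possible subject to $T_v$ having total weight at most $0$; the root satisfies
this condition. Then $T_u$ has positive weight for each child $u$ of $v$. The
set $K\cup\{v\}$ is obtained from $T_v$ or from $V(G)$ by deleting some of
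these sets $T_u$, so its weight is at most $0$.
\end{proof}

\subsection{The potential}
The defender cuts every component as in Lemma~\ref{l.cut}. When he freezes in
a component $C$, he takes the district that Lemma~\ref{l.freeze} selects in
$G_C$. Thus, whoever freezes, a district frozen in $C$ has weight at most
$w(C)/|C|$. Moreover, each new component $K\subset C$ satisfies
\begin{equation}\label{e.weight}
w(K)\le u\,\frac{w(C)}{|C|},\qquad\text{where }
u=\begin{cases}
|K|&\text{if the attacker freezes,}\\
|K|+1&\text{if the defender freezes.}
\end{cases}
\end{equation}
Define the \emph{excess} of a component to be $e(C)=n\,w(C)^2-|C|$. The whole
state has excess $0$.

\begin{lemma}\label{l.excess}
Suppose that $e(C)\le b$ with $b\ge0$, and let $\delta=|C|-|K|$. Then
$e(K)\le\max\{1,b-\delta\}$ if the attacker freezes, and
$e(K)\le\max\{1,b+2-\delta\}$ if the defender freezes.
\end{lemma}

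\begin{proof}
Let $m=|C|$. By \eqref{e.weight}, and since $u\le m$,
\[
n\,w(K)^2\le\frac{u^2(m+b)}{m^2}\le\frac{u(u+b)}{m}
=u+\frac um\,(b+u-m)\le u+\max\{0,\,b+u-m\}.
\]
Now substitute the two values of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.target}]
Call a component \emph{light} if it is odd with excess at most $1$, or even
with excess at most $2$. The defender freezes in a light odd component if
there is one, and otherwise in an even component. We show that the following
statement, true at the start, remains true.
\begin{quote}
Every component is light, with at most one exception. An exception is odd, has
excess at most $3$, and can occur only if the defender freezes in the
even-numbered rounds.
\end{quote}
If there is an exception when the defender is to freeze, then the unfrozen
population is even, so there is another odd component, which is light. Hence
he always has a light component to freeze in, and he uses an even one only
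when all components are even.

Suppose that a district is frozen in $C$. Apply Lemma~\ref{l.excess} with
$b=1$ if $C$ is light and odd, $b=2$ if $C$ is even, and $b=3$ if $C$ is the
exception. Since $b$ has the parity of $|C|$, both $b-\delta$ and $b+2-\delta$
have the parity of $|K|$. So $K$ is light whenever the relevant one of these
numbers is at most $2$. As $\delta\ge1$, this covers every case but one: the
defender freezes, $b=2$ and $\delta=1$. In that case $K$ is the only new
component, it is odd, and $e(K)\le3$. Also, all components were even, so the
round is even-numbered and there is no other exception. The statement is
preserved.

Finally, a district frozen in a component $C$ has weight at most
\[
\frac{w(C)}{|C|}\le\frac{\sqrt{|C|+3}}{|C|\sqrt n}\le\frac{2}{\sqrt n}.
\qedhere
\]
\end{proof}

\section{Limitations and further questions}

Our proofs keep the idealizations of \cite{PPY}. In particular,
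Lemma~\ref{l.win} lets a player draw districts containing none of his
supporters, which is impossible where the two parties' voters live side by
side. If support in every district had to lie in an interval $[\eta,1-\eta]$,
an affine change of variable would return us to the same game. It would be
interesting to know what survives when the constraint is not symmetric between
the parties.

For the nongeometric target game, \cite[Theorem 4.1]{PPY} also finds the exact
value, which we have not reproved. We do not know the best constant in
Theorem~\ref{t.target} when districts must be connected.

\end{document}
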